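\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\def\R{\mathbf R}
\def\a{\alpha}
\def\g{\gamma}
\def\t{\theta}
\def\r{\rho}
\def\s{\sigma}
\def\e{\varepsilon}
\def\fm{\mathfrak m}
\def\fu{\mathfrak u}
\def\ft{\mathfrak t}
\def\ul{{\rm uloc}}
\def\loc{{\rm loc}}

\begin{document}
\title{\Large\bf Non-uniqueness and Uniqueness of Weak Solutions with Vacuum to the 1D Compressible Navier-Stokes Equations with Density-dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We ask whether the initial data determine the weak solution of the one-dimensional Navier-Stokes equations with pressure $\r^\g$ and viscosity $\r^\a$ while vacuum is present. For every $\a>\g>1$ they do not. We construct continuous data with a single vacuum point that generate, without any force, two global weak solutions. Both satisfy the energy inequality and the Bresch-Desjardins entropy inequality. The condition $\a>\g$ cannot be weakened to $\a\ge\g$: weak solutions with arbitrary vacuum sets are unique when $\g=\a$, and also when $\g>2\a-\frac12$. Under additional integrability of the data, uniqueness extends to $3\a<2\g+1$. This contains all exponents in the rarefaction wave theorem of Jiu, Wang and Xin.

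\medskip
\noindent{\bf MSC 2020:} 35Q30, 35A02, 76N10

\section{Introduction}

This paper is concerned with the isentropic Navier-Stokes system
\begin{equation}\label{NS}
\begin{cases}
\r_t+(\r u)_x=0,\qquad x\in\R,\ t>0,\\
(\r u)_t+(\r u^2+\r^\g)_x=(\r^\a u_x)_x,
\end{cases}
\end{equation}
for the density $\r\ge0$ and the velocity $u$, where $\g>1$ and $\a>\frac12$. The initial values
\begin{equation}\label{ID}
(\r,\r u)(0,x)=(\r_0,\r_0u_0)(x)
\end{equation}
may be large and may contain vacuum, but there is no vacuum at the far field.

For constant viscosity, Hoff and Serre \cite{HS} showed that solutions with vacuum need not depend continuously on their data. This defect is one of the main reasons for letting the viscosity vanish with the density. For \eqref{NS}, the entropy of Bresch and Desjardins \cite{BD} controls $(\r^{\a-1/2})_x$ in $L^2$ and leads to global weak solutions. They were constructed by Li, Li and Xin \cite{LLX} on bounded and periodic domains for $\a<2\g$, by Jiu and Xin \cite{JX} on the line, and by Jiu, Wang and Xin \cite{JWX} around rarefaction waves of any strength for $\a\le\frac{\g+1}2$. When the background density is positive, these works show that vacuum disappears by some time $T_0$, after which the solution is strong and unique. They leave open whether two solutions can separate before $T_0$.

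The known uniqueness theorems either exclude vacuum or require regularity up to the vacuum boundary. For positive densities we refer to \cite{MV,CDNP,BH}. For special vacuum profiles, a unique regular solution exists for a short time \cite{LLX}, and classical solutions of free boundary problems are studied in \cite{LWX,XZZ}. Haspot \cite{Has} proved weak-strong uniqueness with vacuum for $\a=\g$, assuming in particular that one solution has $u_x\in L^1_tL^\infty_x$. This norm is infinite near the time at which vacuum disappears \cite{LLX,JWX}. In the other direction, Li, Qu and Zhang \cite{LQZ} recently obtained non-uniqueness for the one-dimensional equations in classes where the momentum is not required to be square integrable, and uniqueness at the $L^2$ level away from vacuum.

We show that in the energy class the answer depends on the exponents. Uniqueness fails whenever $\a>\g$. To our knowledge, this is the first example of non-uniqueness for entropy weak solutions of \eqref{NS}. Uniqueness holds for $\g=\a$ and for $\g>2\a-\frac12$, and no entropy inequality is needed for this.

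The counterexample rests on a mechanical picture. When $\a>\g$, very dense gas behaves like a rigid body and rarefied gas like an elastic spring. Alternating layers therefore imitate hard particles with elastic collisions. The outcome of two almost simultaneous collisions depends on their order. We arrange infinitely many such events, accumulating at $(t,x)=(0,0)$, so that the order in each event is inherited by the next. The initial data cannot select the order, since there is no first event. Non-uniqueness caused by infinitely many impacts is classical in mechanics \cite{Lan,Sch}. Our task is to find a version that is stable enough to persist in \eqref{NS}.

The uniqueness proof applies the maximum principle to the stress integrated twice in time. It closes if $\r^{\g-\a}$ has bounded variation along particle paths. We obtain this property from one-sided estimates of Aronson-B\'enilan type \cite{AB}, valid for every weak solution. Both parts use the time integral of the stress, as in Kazhikhov and Shelukhin \cite{KS}, and the parabolic equation for the stress, whose maximum principle was exploited for smooth flows by Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP}.

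\medskip
\noindent\emph{Notations.} The letters $c,C$ denote positive constants. A function is in $L^p_\ul$ if its $L^p$ norms on unit intervals are uniformly bounded. We write $z_+=\max(z,0)$ and $r'=r/(r-1)$.

\section{Preliminaries and Main Results}

\subsection{Weak solutions}

We assume that $\r_0\ge0$ is bounded and continuous, and that
\begin{equation}\label{data}
\sqrt{\r_0}\,u_0,\ (\r_0^{\a-\frac12})_x\in L^2_\ul,\qquad
\inf_x\int_x^{x+L}\r_0>0\quad\text{for some }L>0 .
\end{equation}
This covers the data of \cite{JWX} and the periodic data of \cite{LLX}.

\begin{definition}\label{def}
A pair $(\r,u)$ is a weak solution on $[0,T]$ if $\r\ge0$ is bounded and continuous on $[0,T]\times\R$,
\[
\sqrt\r\,u,\ (\r^{\a-\frac12})_x\in L^\infty(0,T;L^2_\ul),
\]
and \eqref{NS}--\eqref{ID} hold against test functions in $C_0^\infty([0,T)\times\R)$. As in \cite{LLX,JWX}, the viscous term is the distribution
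\begin{equation}\label{visc}
\r^\a u_x:=(\r^{\a-\frac12}\sqrt\r\,u)_x-\frac{2\a}{2\a-1}(\r^{\a-\frac12})_x\sqrt\r\,u .
\end{equation}
Solutions with the same $(\r,\r u)$ are identified.
\end{definition}

For the far field state $(1,0)$, put $\Pi(\r)=\frac{\r^\g-1-\g(\r-1)}{\g-1}$ and $w=u+\r^{\a-2}\r_x$. The energy inequality and the Bresch-Desjardins inequality are
\begin{align}
\int\Big(\frac{\r u^2}2+\Pi(\r)\Big)(t)\,dx+\int_0^t\!\!\int_{\{\r>0\}}\r^\a u_x^2
&\le\int\Big(\frac{\r_0u_0^2}2+\Pi(\r_0)\Big)dx,\label{EI}\\
\int\Big(\frac{\r w^2}2+\Pi(\r)\Big)(t)\,dx+\frac{4\g}{(\a+\g-1)^2}\int_0^t\!\!\int\big[(\r^{\frac{\a+\g-1}2})_x\big]^2
&\le\int\Big(\frac{\r_0w_0^2}2+\Pi(\r_0)\Big)dx.\label{BDI}
\end{align}

\subsection{Main Results}

\begin{theorem}[Non-uniqueness]\label{T1}
Let $\a>\g>1$. There are continuous functions $\r_0,u_0$ such that $(\r_0-1,u_0)$ has compact support, $\r_0^{\a-1}$ is Lipschitz, $u_0$ has bounded variation, $\r_0(x)>0$ for $x\ne0$, and the following holds. The problem \eqref{NS}--\eqref{ID} has two global weak solutions $(\r^L,u^L)$ and $(\r^R,u^R)$, both satisfying \eqref{EI} and \eqref{BDI}, with
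\[
\r^L(t_n,\cdot)\ne\r^R(t_n,\cdot)\quad\text{along a sequence }t_n\downarrow0 .
\]
\end{theorem}

\begin{theorem}[Uniqueness]\label{T2}
Let $\a>\frac12$, $\g>1$, and assume \eqref{data}. Then \eqref{NS}--\eqref{ID} has at most one weak solution on $[0,T]$ in each of the following cases:
\begin{itemize}
\item[(i)] $\g=\a$;
\item[(ii)] $\g>2\a-\frac12$;
\item[(iii)] for some $r\in[2,\infty)$ one has $(2+r')\a<2\g+1$ and
\begin{equation}\label{Lr}
\r_0\big(|u_0|^r+|\r_0^{\a-2}\r_{0x}|^r\big){\bf 1}_{\{\r_0>0\}}\in L^1_\ul .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Case (ii) is case (iii) with $r=2$. It contains every $\g>1$ if $\a\le\frac34$. All exponents in \cite{JWX} satisfy $3\a<2\g+1$. Hence the solution constructed there is unique from $t=0$ on, always in case (ii), and otherwise under \eqref{Lr} with $r$ as in (iii). One can choose such an $r$ with $r'>1/\a$. Then \eqref{Lr} allows vacuum points and intervals at which $\r_0$ vanishes like a sufficiently high power of the distance.
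\end{remark}

\begin{remark}
We do not decide uniqueness for general data in the strip $\a<\g\le2\a-\frac12$. For data satisfying \eqref{Lr} for every $r$, as those of Theorem \ref{T1} do, the undecided range is $\a<\g\le\frac{3\a-1}2$.
\end{remark}

\section{Weak solutions in mass coordinates}

We use $\t=\r^\a/\a$ as the unknown and set
\[
k=\frac\g\a,\quad\beta=1+\frac1\a,\quad P(\t)=(\a\t)^k,\quad V(\t)=(\a\t)^{-1/\a},\quad W=-V' .
\]
Thus $P$ is the pressure, $V$ is the specific volume, $W=V/(\a\t)$ and $V''=\beta W/\t$. A triple $(X,u,\t)$ of functions of $(t,y)\in[0,T]\times\R$ is called a \emph{Lagrangian solution} if:
\begin{itemize}
\item[(L1)] $\t\ge0$ is bounded and continuous, $u,\t_y\in L^\infty(0,T;L^2_\ul)$, and $X(t)=X_0+\int_0^tu$;
\item[(L2)] for every $t$, $\nu(t)=X_y(t,\cdot)$ is a measure with $\nu(t)([y,y+1])\le C$, and $\nu(t)\ge V(\t)\,dy$, with equality on the open set $\{\t(t,\cdot)>0\}$;
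\item[(L3)] $u=u_0-I_y$, where $I=\t-\t_0+\int_0^tP(\t)\,ds$.
\end{itemize}
Here $X$ is the position of the particle $y$, and $I$ is the impulse transmitted through it. Vacuum intervals are atoms of $\nu$.

\begin{lemma}\label{Lag}
For data satisfying \eqref{data}, the change of variables $x=X(t,y)$, $dy=\r\,dx$ takes weak solutions to Lagrangian solutions, and conversely.
\end{lemma}

\begin{proof}
\emph{Step 1. The effective momentum.} Let $(\r,u)$ have the regularity of Definition \ref{def} and satisfy the mass equation. Put $\Theta=\r^\a/\a$, and note that $u\Theta_x\in L^\infty_tL^1_\loc$. If $b\in C^2$ vanishes near $0$, mollification in the open set $\{\r>0\}$ gives
\[
b(\r)_t+(b'(\r)\r u)_x=b''(\r)\r_x\r u .
\]
Take $b'=\r^{\a-1}\chi(\r/\delta)$, where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. The right side is bounded by $C|u\Theta_x|$. Letting $\delta\to0$ and using \eqref{visc}, we get $\r^\a u_x=-\Theta_t-u\Theta_x$. By continuity of $\Theta$, test functions need not vanish at $t=0$. The momentum equation is therefore equivalent to
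\begin{equation}\label{neq}
n_t+(un+\r^\g)_x=0,\qquad n=\r u+\Theta_x,\qquad n(0)=\r_0u_0+\Theta_{0x}.
\end{equation}

\emph{Step 2. From Eulerian to Lagrangian.} Let $Y_x=\r$, $Y_t=-\r u$ and $Y(0,0)=0$. Averaging over unit intervals shows that $Y$ is continuous and $|Y(t,x)-Y(0,x)|\le C$. By \eqref{data}, $Y(t,\cdot)$ maps $\R$ onto $\R$, and intervals of unit mass have bounded length. Let $X(t,\cdot)$ be its generalized inverse, and let $\t,u$ be the values of $\Theta,u$ at $X$.

The function $\t$ is continuous, because $\r=0$ on every interval where $Y(t,\cdot)$ is constant. The set $\{\t(t,\cdot)=0\}$ is null, and $X_y=1/\r$ off this set. This gives (L2).

For $\phi\in C_0^\infty$ we have $(\phi(Y)\r)_t=-(\phi(Y)\r u)_x$. Hence, by mollifying $Z$,
\[
\frac d{dt}\int Z\phi(Y)\r\,dx=\int(Z_t+uZ_x)\phi(Y)\r\,dx
\quad\text{if }Z_t\in L^\infty_tL^1_\loc,\ Z_x\in L^\infty_tL^2_\loc .
\]
The choice $Z=x$ gives $X_t=u$. By \eqref{neq} we may also choose $Z$ with $Z_x=-n$ and $Z_t=un+\r^\g$. This gives $\partial_t[Z(t,X)]=P(\t)$. Since $n$ and $\Theta_x$ vanish a.e.\ on $\{\r=0\}$, we have $\t_y=\Theta_x/\r$ and $\partial_y[Z(t,X)]=-(u+\t_y)$. Thus (L1) and (L3) hold.

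\emph{Step 3. The converse.} Since $X_y\ge c$, the function $X(t,\cdot)$ has a Lipschitz inverse $Y(t,\cdot)$, which is continuous in $t$. Put $\r=1/V(\t(t,Y))$. Then $Y_x=\r$ a.e., because $Y$ maps $\{\r=0\}$ into a null set. The regularity in Definition \ref{def} follows from (L1), and the mass equation follows from $X_t=u$.

By (L3), $w=u+\t_y$ equals $w_0-\partial_y\int_0^tP(\t)$. Thus, for $\phi\in C_0^\infty$,
\[
\int\phi(X)w\,dy\Big|_t^{t+h}=\int\phi(X)\Big|_t^{t+h}w(t)\,dy+\int\phi'(x)\int_t^{t+h}P\big(\t(s,Y(t+h,x))\big)\,ds\,dx .
\]
Dividing by $h$ and letting $h\to0$ in $L^1_t$ gives \eqref{neq}. Step 1 completes the proof.
\end{proof}

\section{Non-uniqueness of weak solutions}

In this section $\a>\g>1$, so that $k<1$. For each $\lambda>0$, the system (L1)--(L3) is invariant under multiplication of $\t,y,u,t,X$ by
\begin{equation}\label{scal}
\lambda^\a,\qquad\fm=\lambda^{\a-\frac{\g-1}2},\qquad\fu=\lambda^{\frac{\g-1}2},\qquad\ft=\lambda^{\a-\g},\qquad\fu\ft,
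\end{equation}
respectively. We fix $\lambda$ so large that $\fu,\ft\ge10$.

By changing the units of $t,y,X$, we can give the coefficients in $P$ and $V$ any positive values. We take
\begin{equation}\label{units}
P(\t)=a\ell^{-\g}\t^k,\qquad V(\t)=\frac\ell\e\,\t^{-1/\a},\qquad\ell=a^{\frac2{\g-1}},
\end{equation}
where $a$, and then $\e$, will be chosen small. Note that $\ell^\a\le a^2$. The internal energy is $e=PV/(\g-1)$, and $e'=WP$ is decreasing in $\t$.

\subsection{Two motions of a system of hard particles}

Consider point particles on $(0,\infty)$, indexed by $i\in\mathbf Z$ from left to right. We always write $j=\lfloor i/2\rfloor$ for the generation of particle $i$, and $L_j=(\fu\ft)^j$. Particle $2j$ is called \emph{wall} $j$ and has mass $M_{2j}=\fm^j$. Particle $2j+1$ is called \emph{ball} $j$ and has mass $M_{2j+1}=\delta\fm^j$.

\begin{lemma}\label{rods}
For some $\delta>0$ there are two motions $z^A=(z_i^A(t))_{i\in\mathbf Z}$, $A\in\{L,R\}$, with the same initial positions and velocities, with $z_1^L(2)\ne z_1^R(2)$, and with the following properties.
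\begin{itemize}
\item[(a)] $z_{i+2}(t)=\fu\ft\,z_i(t/\ft)$.
\item[(b)] The gap $z_i-z_{i-1}$ is positive except at one time $c_i\in(\frac34\ft^j,\frac54\ft^j)$. These times are distinct. At $c_i$ the two particles collide elastically, with nonzero relative velocity. Between collisions the particles move freely.
\item[(c)] The final velocities are positive and strictly increasing in $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let wall $0$ start at $\xi$ with velocity $1$. Let ball $0$ start at $\xi-1+\frac32\fu$ with velocity $2-\frac32\fu$. Their initial lines cross at $t=1$. The other initial values are given by (a).

Suppose first that $\delta=0$, so that the walls are not deflected. Ball $0$ leaves wall $0$ with velocity $\frac32\fu$. It reaches wall $1$ at the time $\ft\tau_0(\xi)$, where
\[
\tau_0(\xi)=\frac{2\xi(\fu\ft-1)+3\fu-2}{\fu\ft}.
\]
Afterwards its velocity is $\frac12\fu\in(1,\fu)$, and it has no further collision. We have $\tau_0(\xi_*)=1$ for some $\xi_*\in(\frac13,\frac12)$. For $\xi$ near $\xi_*$ the initial positions are correctly ordered, since $\frac32\fu<\xi\fu\ft$. At $\xi=\xi_*$, wall $j$ is hit from both sides at the time $\ft^j$.

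Now let $\delta$ be small. Describe the line of ball $-1$ after its first collision by $(v,\tau)$, where $v$ is its velocity and $\tau$ is the time at which it crosses the initial line of wall $0$. Apply the two elastic collision rules at wall $0$ to these straight lines in a prescribed order: left ball first ($A=L$), or right ball first ($A=R$). The outgoing line of ball $0$, scaled down by one generation, has parameters $F_A(v,\tau)$.

The maps $F_A$ are smooth in $(v,\tau,\delta,\xi)$ near $(\frac32,1,0,\xi_*)$, and they equal $(\frac32,\tau_0(\xi))$ when $\delta=0$. For $(\delta,\xi)$ near $(0,\xi_*)$ they are therefore contractions of a small closed disk centered at $(\frac32,1)$. Let $(v_A,\tau_A)$ be their fixed points. The map $F_R$ does not depend on $(v,\tau)$, and $\partial_\xi\tau_R>0$.

Fix a small $\delta>0$ and choose $\xi$ with $\tau_R=1$. If $\tau\le1$ and the order is $L$, wall $0$ is accelerated before it meets ball $0$. That ball then leaves no later, no further to the left, and strictly faster than in the order $R$. So $F_L$ maps $\{\tau\le1\}$ into $\{\tau<1\}$, and hence $\tau_L<1$. After increasing $\xi$ slightly, we have
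\[
\tau_L<1<\tau_R .
\]
For each fixed point the prescribed order is now the chronological one. Each therefore defines a motion satisfying (a). Properties (b) and (c) follow by continuity from the case $\delta=0$. The comparison just made also gives $z_1^L(2)>z_1^R(2)$.
\end{proof}

\subsection{Solutions with compressive stress}

\begin{lemma}\label{exist}
Let $\t_0>0$ be even and $u_0$ odd. Suppose that both are continuous and piecewise affine, that $(\t_0,u_0)=(\bar\t,0)$ for large $|y|$, and that $u_0'\le(WP)(\t_0)$. Then there is a global Lagrangian solution, with $X$ odd, which satisfies \eqref{EI} and \eqref{BDI} in the present units, and for which $\t_t\in L^2$ and
\begin{equation}\label{mono}
I_t=\t_t+P(\t)\ge0 .
\end{equation}
If $\chi\ge0$ is Lipschitz with compact support and $\t>0$ on $[0,t]\times\operatorname{supp}\chi'$, then
\begin{equation}\label{LE}
\int\chi\Big(\frac{u^2-u_0^2}2+D\Big)(t)\,dy\le\int_0^t\!\!\int\chi'uI_t,\qquad
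D=e(\t)-e(\t_0)+\int_0^t{\bf 1}_{\{\t>0\}}W\t_t^2\,ds .
\end{equation}
A sequence of such solutions with the same $\bar\t$ and with bounded initial energy and entropy has a subsequence converging to a Lagrangian solution. The convergence is locally uniform for $\t$ and in $C_tL^1_\loc$ for $X$. The left sides of \eqref{EI} and \eqref{BDI} are lower semicontinuous along it.
\end{lemma}

\begin{proof}
We use the usual semidiscrete scheme, cf.\ \cite{Hoff}. Take $h=1/n$ and nodes $lh$, $|l|\le n^2$, with the two end nodes at rest. Attach $X,u$ to the nodes and $\t$ to the cells. With $\nabla$ denoting the difference quotient, solve
\[
\dot X=u,\qquad\nabla X=V(\t),\qquad\dot u=\nabla\s,\qquad\s=-\dot\t-P(\t)=\frac{\nabla u}{W}-P .
\]
Initially $u=u_0$ at the nodes, and $\t$ is the minimum of $\t_0$ over each cell. Since $WP$ is decreasing, $\s\le0$ at $t=0$.

Put $\bar e=e(\t)-e(\bar\t)+P(\bar\t)(V(\t)-V(\bar\t))\ge0$ and $w=u+\nabla\t$. Summation by parts gives
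\[
\frac d{dt}\sum h\Big(\frac{u^2}2+\bar e\Big)=-\sum hW\dot\t^2,\qquad
\frac d{dt}\sum h\Big(\frac{w^2}2+\bar e\Big)=-\sum h\nabla P\,\nabla\t .
\]
We have $\bar e\to\infty$ as $\t\to\infty$, and $\bar e\ge cV$ near $\t=0$. So the discrete solution is global. Moreover, $u$ and $\nabla\t$ are bounded in $L^\infty_tL^2$, $\t$ is bounded in $L^\infty$, $\dot\t$ in $L^2$, and $\nabla X$ in $L^\infty_tL^1_\ul$. Differentiating $\s$ gives, as in \cite{CDNP},
\[
\dot\s=\frac{\nabla\nabla\s}W-\frac{(\s+P)\big(\beta(\s+P)-kP\big)}\t,
\]
with the Neumann condition in the end cells. Since $\beta>k$, the inequality $\s\le0$ is preserved.

These bounds give the stated convergence for the interpolants along a subsequence $h\to0$. Property (L2) follows from Fatou's lemma and the uniform convergence of $\t$. Properties (L1), (L3) and \eqref{mono} pass to the limit directly. The measures $\bar e\,dy$ converge locally to the image of $\Pi(\r)\,dx$. The dissipation terms are lower semicontinuous: for the first one truncate $W$, and for the second use $\nabla P\,\nabla\t\ge|\nabla\int_0^\t\sqrt{P'}|^2$. The same reasoning applies to sequences of solutions.

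To get \eqref{LE}, multiply the equation for $u$ by $\chi u$ and sum by parts. On $[0,t]\times\operatorname{supp}\chi'$ the discrete $I$ converges uniformly, and $\nabla u=-W\dot\t$ is bounded in $L^2$. By interpolation, $u=u_0-\nabla I$ converges there strongly in $L^2$. Hence the flux term converges.
\end{proof}

\subsection{The initial data}

Fix $A$ and write $z=z^A$. Let $s=0$ or $s=s_N:=2\ft^{-N}$, $N\ge1$. Put $U_i=z_i'(s)$ and $g_i^0=z_i(s)-z_{i-1}(s)$. By Lemma \ref{rods},
\begin{equation}\label{gap}
g_i^0\ge cL_j,\qquad|U_i|\le C\fu^j,
\end{equation}
uniformly in $i$ and $s$. Let $y_i=\sum_{l<i}M_l$. For $i\le0$ we represent particle $i$ by the gas in $K_i=[y_i,y_{i+1}]$, which we divide as follows.
\begin{itemize}
\item On the \emph{spring} $S_i=[y_i,y_i+\e M_i]$, we set $\t_0=(\ell M_i/g_i^0)^\a$, and $u_0$ is affine from $U_{i-1}$ to $U_i$. The spring then has spatial length $g_i^0$.
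\item On the \emph{body} $B_i=K_i\setminus S_i$, we set $u_0=U_i$. The body consists of a \emph{layer} of mass $\exp(-2/\e)M_i$ at each end and a \emph{core} between them. On the core, $\t_0=\exp(1/\e)\lambda^{\a j}$. On the layers, $\t_0$ is the affine interpolation.
\end{itemize}
To the right of the core of $B_0$ we keep $\t_0$ constant. On $[y_1,y_1+1]$ we let $u_0$ decrease linearly to $0$, and we keep it $0$ afterwards. We extend $\t_0$ evenly and $u_0$ oddly, and put $X_0(y)=\int_0^yV(\t_0)$.

For $s=0$ these data do not depend on $A$. On generation $j$ we have $|u_0|+|\t_{0y}|\le C_{a,\e}\fu^j$, and the spatial length is at most $C_{a,\e}L_j$. Recall that $(\r^{\a-1})_x=(\a-1)\t_y$. Return to the original units, and use the scaling invariance to make the far field density equal to $1$. The data then have all the properties listed in Theorem \ref{T1}.

For $s=s_N$ we make one modification. Let $N'=N+\lceil1/\e\rceil$. We merge all particles $i\le-2N'$ into one, with the position and velocity of wall $-N'$, and take the origin, at rest, as its left neighbor. Then $\t_0>0$. The condition $u_0'\le WP$ needs checking only on the springs, where it reads
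\[
\frac{U_i-U_{i-1}}{g_i^0}\le\frac{a\ell^{-\a}}\a\Big(\frac{g_i^0}{M_i}\Big)^{\a-\g}.
\]
By \eqref{gap}, the left side is at most $C\ft^{-j}$ and the right side is at least $ca^{-1}\ft^{-j}$. So the condition holds for small $a$. Lemma \ref{exist} gives a solution $(X,u,\t)^{A,N}$ that starts at the time $s_N$.

Fix $a$ and $\e$, and let $N\to\infty$. Then $\t_0,\t_{0y},u_0$ converge boundedly a.e.\ to the data for $s=0$. Also $V(\t_0)$ converges in $L^1_\loc$, because $\int_0^{y_i}V(\t_0)\le Cz_i(s_N)$. Hence the initial energies and entropies converge.

\subsection{The gas follows the particles}

Let $x_i(t)$ be the mean of $X^{A,N}(t,\cdot)$ over $K_i$. For $i\le-4$ and $t\ge s_N$, consider the conditions
\begin{align}
|x_i(t)-z_i^A(t)|&\le\eta L_j&&\text{if }t\le\ft^{j+3},\label{H1}\\
\t\ge c_*\ell^\a\lambda^{\a j}\ \text{on }K_i,\qquad\t&\le c_*^{-1}\ell^\a\lambda^{\a j}\ \text{on }S_i&&\text{if }t\le\tfrac12\ft^j.\label{H2}
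\end{align}
The small constant $\eta$ depends only on the two motions, and $2\eta<|z_1^L(2)-z_1^R(2)|$. We choose $c_*$ so that, for $t\le\frac12$ and $i=0,1,2$, all positions $x_i$ within the distances allowed by \eqref{H1} satisfy
\begin{equation}\label{cstar}
2c_*\le\Big(\frac{M_i}{x_i-x_{i-1}}\Big)^\a\le\frac1{2c_*}.
\end{equation}

\begin{lemma}\label{trap}
There are $a,\e,T_1>0$ such that \eqref{H1} and \eqref{H2} hold on $[s_N,T_1]$, for both values of $A$ and all $N$.
\end{lemma}

\begin{proof}
\emph{Step 1. Rescaling at a first failure.} For fixed $a$ and small $\e$, the bodies have negligible initial length. So the conditions hold at $t=s_N$ with a margin independent of $N$. For fixed $a$ and $\e$, the functions $\t$ and $x_i$ are locally equicontinuous, uniformly in $N$. We can thus choose $T_1=T_1(a,\e)$ so that the conditions with $j\ge-1/\e$ hold strictly on $[s_N,T_1]$.

Suppose the lemma is false. Then for every small $a$ and all sufficiently small $\e$ there are $A$, $N$ and a first time at which one of the conditions becomes an equality. Its generation satisfies $-N-3\le j<-1/\e$. Use \eqref{scal} to move this generation to $0$.

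We obtain a solution on an interval $[s,T]\subset[0,\ft^3]$, with data of the form described above. Its lowest and highest generations tend to $-\infty$ and $+\infty$ as $\e\to0$. It satisfies \eqref{H1} and \eqref{H2} on $[s,T]$, with an equality at $t=T$ for $i=0$ or $i=1$. We will let $\e\to0$ and then $a\to0$, along subsequences for which $A$ is fixed and $s,T$ converge. The impulse $I$ is measured from the time $s$.

In Steps 2 and 3, $o(1)$ refers to $\e\to0$ with $a$ fixed, and $C$ is independent of $a$ and $\e$.

\emph{Step 2. A uniform energy estimate.} The internal energy of the cores is very large. We show that almost none of it becomes kinetic energy. Put $\t_\sharp=\e^{-2\a}$. Then $V(\t_\sharp)$ and $(WP)(\t_\sharp)$ are $o(1)$. By \eqref{mono} and $k<1$,
\[
\t^{1-k}\ge\t_0^{1-k}-a\ell^{-\g}\ft^3 .
\]
Hence, for small $\e$, every core with $\t_0\ge2\t_\sharp$ keeps $\t\ge\t_\sharp$. On such a core, \eqref{mono} gives
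\begin{equation}\label{Dcore}
D=\int_s^tW\t_tI_t\ge-\int_s^tWP\,I_t\ge-o(1)\,I .
\end{equation}
Elsewhere we use $D\ge e(\t)-e(\t_0)$. The remaining cores have exponentially small total mass, and $e(2\t_\sharp)$ is of polynomial size in $1/\e$. Their initial internal energy is therefore $o(1)$. The same is true of the layers with $i\le8$, by the choice of their mass. The springs with $i\le8$ have initial internal energy
\[
\frac a{\g-1}\sum_{i\le8}M_i^\g(g_i^0)^{1-\g}\le Ca .
\]

We cut off in the body $B_8$. Since $T\le\frac12\ft^4$, condition \eqref{H2} is available for $i=8,9$. It gives $0\le I\le Ca$ on $S_8\cup S_9$. On $B_8$ we have $I_{yy}=-u_y=W\t_t\ge-WP$. Moreover $\int_{B_8}WP\,dy=o(1)$, by \eqref{H2} on the layers and by $\t\ge\t_\sharp$ on the core. So $I(t,\cdot)$ is nonnegative on $B_8$ and convex up to an error $o(1)$ in $C^1$. It follows that
\[
I\le Ca+o(1)\ \text{ on }B_8,\qquad|I_y|\le Ca+o(1)\ \text{ on the middle third of }B_8 .
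\]
Let $\chi$ be even, equal to $1$ up to this middle third, and decreasing linearly to $0$ across it. Since $I_t\ge0$, the right side of \eqref{LE} is at most $Ca+o(1)$. Integration by parts also gives
\[
\frac12\int_{B_8}\chi(u^2-u_0^2)\ge-U_8\int_{B_8}\chi I_y\ge-Ca-o(1).
\]
Let $y_*$ be the right end of $S_8$. On $[0,y_*]$ we have $I\le Ca+\|u-u_0\|_{L^1(0,y_*)}$, so the contribution of \eqref{Dcore} can be absorbed. We conclude that, on $[s,T]$,
\begin{equation}\label{Ebound}
\frac12\int_0^{y_*}u^2dy+\sum_{i\le8}\int_{S_i}e(\t)\,dy\le\frac12\sum_{i\le7}M_iU_i^2+Ca+o(1).
\end{equation}
In particular $I$ is bounded on $[0,y_*]$ and uniformly H\"older continuous in $y$.

\emph{Step 3. The limit $\e\to0$.} For two points $y,y'$, put $d=\t(t,y')-\t(t,y)$ and $J=I(t,y')-I(t,y)$. The derivative $(d-J)_t=P(\t(t,y))-P(\t(t,y'))$ has the sign of $-d$. Hence $d(s)\ge0$ implies $d\ge-2\sup|J|$.

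Fix $i\le8$ and put $\t_i(t)=\t(t,y_i)$. The oscillation of $I$ over $S_i$ and its two adjacent layers is $o(1)$. For $i=8$ we use only the left layer. Therefore $\t=\t_i+o(1)$ on $S_i$, and $\t\ge\t_i-o(1)$ on these layers.

By \eqref{H1}, $0\le X\le C$ on $(0,y_8)$. Thus $\int_{S_i}V(\t)\le C$ for $i\le7$, and $\t_i$ has a positive lower bound independent of $\e$. For $i=8$ such a bound is given by \eqref{H2}. Also $\t_i\le\t_i(s)+I\le C$. It follows that, for each fixed $i\le7$,
\[
\nu(B_i)=o(1),\qquad g_i:=x_i-x_{i-1}=\ell M_i\t_i^{-1/\a}+o(1).
\]
By \eqref{cstar}, the inequalities \eqref{H2} are then strict for $i=0,1$. The equality at the time $T$ must occur in \eqref{H1}.

Each $x_i$ is uniformly Lipschitz by \eqref{Ebound}, and $I_i=I(\cdot,y_i)$ is bounded and nondecreasing. We pass to the limit by the theorems of Arzel\`a-Ascoli and Helly. For $i\le7$ the limit satisfies $x_i(s)=z_i(s)$ and
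\begin{gather}
M_i(x_i'-U_i)=I_i-I_{i+1},\qquad I_i=\t_i-\t_i(s)+\int_s^tP_i,\qquad0\le I_8\le Ca,\label{chain}\\
\t_i=(\ell M_i/g_i)^\a,\qquad P_i=a(M_i/g_i)^\g,\qquad E_i:=P_ig_i/(\g-1),\notag\\
\sum_{i\le7}\Big(\frac12M_i(x_i')^2+E_i\Big)\le\frac12\sum_{i\le7}M_iU_i^2+Ca .\label{chainE}
\end{gather}
The $I_i$ are nondecreasing and bounded uniformly in $i$. Condition \eqref{H1} still holds, with equality at $T$ for $i=0$ or $1$.

\emph{Step 4. The limit $a\to0$.} By \eqref{chainE}, $g_i\ge c(i)a^{1/(\g-1)}$. Our choice of $\ell$ then gives $\t_i\to0$ uniformly. Since $\int P_i\,dt\le C$ and $E_i=C(i)a^{1/\g}P_i^{1-1/\g}$, we also have $E_i\to0$ in $L^1$. Along a subsequence, the $x_i$ converge uniformly, and $x_i'$, $I_i$, $E_i$ converge a.e. In the limit, the first equation in \eqref{chain} holds, $I_8=0$, and $I_i$ is locally constant where $g_i>0$. Moreover
\begin{equation}\label{rodE}
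\sum_{i\le7}M_i(x_i')^2\le\sum_{i\le7}M_iU_i^2=\sum_{i\le7}M_i(z_i')^2\quad\text{a.e. on }[s,T].
\end{equation}

We claim that isolated collisions of the limit motion are elastic. Suppose that the neighboring gaps stay open on $[t_1,t_2]$, where $t_1$ is a time of convergence with $g_i(t_1)>0$. Let $\mu$ be the reduced mass of particles $i-1$ and $i$, and put $H(t)=\int_{t_1}^tP_i$. Before the limit, \eqref{chain} gives, uniformly in $t$,
\[
\mu g_i'(t)=\mu g_i'(t_1)+H(t)+o(1).
\]
Multiply by $H'=P_i\ge0$, integrate, and use $P_ig_i'=-E_i'$. In the limit we find
\[
H(t)\big(H(t)+2\mu g_i'(t_1)\big)=0\quad\text{for a.e. }t .
\]
The limit $H$ is nondecreasing, it is constant while $g_i>0$, and $g_i\ge0$. So the two particles move freely until they touch, and their relative velocity is then reversed. This proves the claim.

\emph{Step 5. Identification of the limit.} Fix small disjoint time windows around the times $c_i$, invariant under multiplication by $\ft$. For small $\eta$, condition \eqref{H1} implies that up to the time $\min(T,\ft^{j+2})$ the gap $g_i$ can vanish only in its own window. During that window the neighboring gaps are open. Thus, up to this time, the particles of generation $j$ move freely apart from elastic binary collisions in the windows. In particular, wall $j$ and ball $j$ follow $z$ until the first window of generation $j$.

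Let $\zeta_j$ be the rescaled parameters $(v,\tau)$ of the line on which ball $j-1$ travels between its two windows. Suppose first that $s=0<T$. For all sufficiently negative $j$, \eqref{H1} puts $\zeta_j$ within $O(\eta)$ of the fixed point of $F_A$. So the two collisions at wall $j$ occur in the order $A$, and $\zeta_{j+1}=F_A(\zeta_j)$. Since $F_A$ is a contraction, these $\zeta_j$ all equal the fixed point. If $s>0$, the ball that is between its two collisions at the time $s$ is on its reference line by construction. In both cases, induction on $j$ gives
\begin{equation}\label{agree}
x_i=z_i,\qquad I_i=I_i^A\qquad\text{for }s\le t\le\min(T,\ft^{j+2}),
\end{equation}
where $I_i^A$ is the impulse exchanged across gap $i$ since the time $s$ in the motion $z$.

It remains to exclude later collisions among the small particles. Let $\ft^{n+1}<t\le\ft^{n+2}$ and $J_i=I_i(t)-I_i^A(t)$. For $i\ge2n$, \eqref{agree} applies, so $J_{2n}=0$. For $i<2n$ we have $J_i\ge0$, since $I_i$ is nondecreasing and $I_i^A$ is constant after $\ft^{j+2}$. For these $i$ the velocities $z_i'(t)$ are the final ones. They increase with $i$ and tend to $0$ as $i\to-\infty$. Summation by parts gives
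\[
\sum_{i<2n}M_i(x_i'-z_i')z_i'=\sum_{i<2n}J_i(z_i'-z_{i-1}')\ge0 .
\]
Together with \eqref{rodE}, this yields $\sum_{i<2n}M_i(x_i'-z_i')^2\le0$ for a.e.\ $t$. Hence $x_i=z_i$ on $[s,T]$, which is also true if $T=s$. This contradicts the equality in \eqref{H1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $a,\e,T_1$ as in Lemma \ref{trap}, and let $N\to\infty$ using Lemma \ref{exist}. For each $A$ we obtain a global Lagrangian solution with the data for $s=0$. It satisfies \eqref{EI}, \eqref{BDI}, and \eqref{H1} on $[0,T_1]$. By Lemma \ref{Lag} it defines a weak solution.

Take $t=2\ft^j$ with $j$ sufficiently negative. By \eqref{H1} and the choice of $\eta$, the means of $X^L(t)$ and $X^R(t)$ over $K_{2j+1}$ differ. Since $X^A(t,\cdot)$ is the inverse of $x\mapsto\int_0^x\r^A(t)$, the two densities differ at this time.
\end{proof}

\section{Uniqueness of weak solutions}

Let $(X,u,\t)$ be a Lagrangian solution on $[0,T]$. In the next three lemmas we assume case (iii) of Theorem \ref{T2}. It implies $k>1$, so $P$ is convex and Lipschitz on bounded sets. Constants may depend on $T$ and on the bounds in (L1), (L2) and \eqref{Lr}, but not on the point $y_0\in\R$.

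\subsection{Estimates for arbitrary weak solutions}

\begin{lemma}\label{hol}
We have $|\t(t,y)-\t(t,y_0)|\le C|y-y_0|^{1/r'}$ for $|y-y_0|\le1$.
\end{lemma}

\begin{proof}
For $r=2$ this follows from (L1). Let $r>2$. Define $\jmath$ by $\jmath(0)=\jmath'(0)=0$ and $\jmath''(z)=\min(|z|,N)^{r-2}$. Uniformly in $N$, the quantities $\jmath(z)$, $z\jmath'(z)$, $z^2\jmath''(z)$ and $\jmath(2z)$ are comparable. Put $\mathcal J(Z)=\int\jmath(Z)\phi\,dy$, where $\phi=\exp(-|y-y_0|)$.

Let $Z$ and $d$ be the differences of $X$ and of $\t$ between the same two times, divided by $h$. By (L2), $d\,Z_y\le-c\,d^2dy$ as measures. The chain rule for BV functions then gives
\[
-\int\jmath'(Z)d_y\,\phi\le-c\int\jmath''(Z)d^2\phi+\int|\jmath'(Z)d|\,\phi\le C\mathcal J(Z).
\]
Recall that $X_t=w-\t_y$, where $w=w_0-\int_0^tP'(\t)\t_y$. First take $Z=(X(t)-X_0)/h$ on $[0,h]$. Then $Z_t=(w-\t_{0y})/h-d_y$, and Gronwall's inequality gives
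\[
\limsup_{h\to0}\mathcal J\big((X(h)-X_0)/h\big)\le C\mathcal J(u_0).
\]
Next take $Z=(X(t+h)-X(t))/h$ and let $h\to0$. For a.e.\ $t$ we get
\[
\mathcal J(u(t))\le C\mathcal J(u_0)+C\int_0^t\big(\mathcal J(u)+\mathcal J(\t_y)\big).
\]
From $\t_y=w-u$ we also have $\mathcal J(\t_y)\le C\mathcal J(u)+C\mathcal J(w_0)+C\int_0^t\mathcal J(\t_y)$. All terms are finite by (L1). Gronwall's inequality and the limit $N\to\infty$ give $\t_y\in L^\infty(0,T;L^r_\ul)$.
\end{proof}

\begin{lemma}\label{oneside}
The stress $\s=-I_t$ is continuous on $\Omega=\{\t>0,\ 0<t<T\}$. Set $\s=0$ elsewhere. Then $\s\le C/t$, and for $1<m\le2$ and $0<\tau<T$,
\begin{equation}\label{weighted}
\int_\tau^{\min(2\tau,T)}\!\!\int_{y_0-1}^{y_0+1}\Big(\big[(\s_+^{m/2})_y\big]^2+\s_+^{m+1}\t^{-1-\beta}\Big)dy\,dt\le C_m\tau^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Regularity away from vacuum.} Put $q=I-\int_0^yu_0$ and $R=q-\t$. Then $\nu_t=-q_{yy}$ and $R_t=P(\t)$. In $\Omega$ we have $V(\t)_t=u_y$, so $\t$ is locally H\"older continuous in $(t,y)$. The averages $q^h=\frac1h\int_t^{t+h}q$ solve
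\[
q^h_t=b^hq^h_{yy}+\frac1h\int_t^{t+h}P(\t),
\]
where $1/b^h$ is the mean of $W$ between $\t(t)$ and $\t(t+h)$. By the interior Schauder estimates, $q_t$ and $q_{yy}$ are continuous in $\Omega$.

\emph{Step 2. An approximate stress that is negative near vacuum.} We work on $|y-y_0|\le2$. Subtract a constant from $q$ and $R$ so that $-C\le q(T,\cdot)\le-1-\sup P(\t)$ there. For $0<h\le1$ we use exponential averages in time, as in \cite{KL}, but taken over the future:
\[
\langle\phi\rangle(t)=\frac1h\int_t^T\phi(s)e^{\frac{t-s}h}ds+e^{\frac{t-T}h}\phi(T),\qquad
\bar q=\langle q\rangle-e^{\frac{t-T}h}q(T),\qquad\s_h=\frac{q-\bar q}h .
\]
Then $\s_h\to\s$ pointwise in $\Omega$, and $\s_h(T)<0$. Put $\zeta=\bar q-R$, so that $\t=\zeta+h\s_h$ and $\zeta_t=-\s_h-P(\t)$. By Jensen's inequality,
\[
\zeta=\langle\t\rangle+h\langle P(\t)\rangle-e^{\frac{t-T}h}\big(q+hP(\t)\big)(T)\ge\langle\t\rangle+hP(\langle\t\rangle)+e^{-T/h}.
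\]
In particular $\t\ge e^{-T/h}$ on $\{\s_h\ge0\}$. Define $\t_*\ge\langle\t\rangle$ by $\t_*+hP(\t_*)=\zeta$, and set
\[
S_h=\frac{\t-\t_*}h=\s_h+P(\t_*),\qquad B_h=\frac{\langle V(\t)\rangle-V(\t)-hW(\t)S_h}{h^2}.
\]
Integration by parts in time gives $-\bar q_{yy}=(\langle\nu\rangle-\nu)/h$. By (L2), in $\Omega$ we therefore have
\[
h\s_{h,yy}\ge W\t_t+\frac{\langle V(\t)\rangle-V(\t)}h .
\]
Insert $\t_t=h\s_{h,t}-S_h-(P(\t)-P(\t_*))$. On $\{\s_h>0\}$ we obtain, for each $t$ and in the sense of distributions in $y$,
\begin{equation}\label{sub}
W(\t)\s_{h,t}-\s_{h,yy}+B_h\le CW(\t)S_h .
\end{equation}

We need two lower bounds for $B_h$ on this set. First, $\langle V(\t)\rangle\ge V(\t_*)$, so Taylor's formula gives $B_h\ge h^{-2}\int_{\t_*}^\t(\xi-\t_*)V''(\xi)\,d\xi$. Hence
\begin{equation}\label{B1}
B_h\ge\frac12V''(\t)S_h^2,\qquad B_h\ge\frac{S_h}{\s_h}\int_0^{\s_h}zV''(\zeta+hz)\,dz .
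\end{equation}
Second, $hS_h\le\t-\langle\t\rangle$. So $h^2B_h$ is at least the average in $s$ of the nonnegative quantity $V(\t(s))-V(\t(t))-V'(\t(t))(\t(s)-\t(t))$. By Fatou's lemma and $\int_0^\infty z^2e^{-z}dz=2$,
\begin{equation}\label{B2}
\liminf_{h\to0}B_h\ge V''(\t)S^2\quad\text{in }\Omega,\qquad S:=\s+P(\t)=-\t_t .
\end{equation}

\emph{Step 3. The pointwise bound.} By \eqref{sub} and \eqref{B1}, $\s_{h,t}\le\s_{h,yy}/W-c\s_h^2$ wherever $\s_h$ is large. The coefficient $1/W$ is bounded. So for large $K$, independent of $h$,
\[
\psi=K\big(t^{-1}+(4-(y-y_0)^2)^{-2}\big)
\]
is a strict supersolution. A positive maximum of $\s_h-\psi$ would lie in $\Omega$, which is impossible. Thus $\s_h\le C/t$ for $|y-y_0|\le\frac32$, and $\s\le C/t$.

\emph{Step 4. A first integral bound.} Take a cutoff $\phi$ that equals $1$ on $[\tau,2\tau]\times[y_0-1,y_0+1]$, is supported in $[\frac\tau2,3\tau]\times[y_0-\frac32,y_0+\frac32]$, and satisfies $|\phi_t|\le C/\tau$. Put $\chi=\phi^4$. Let $f$ be nondecreasing and locally Lipschitz, with $f=0$ on $(-\infty,0]$. Set
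\[
F(z)=\int_0^zf,\qquad G_h=\int_0^{\s_h}f(z)W(\zeta+hz)\,dz,\qquad
N_h=(\s_h+P(\t))\int_0^{\s_h}f(z)V''(\zeta+hz)\,dz .
\]
Then $\partial_tG_h=f(\s_h)W\s_{h,t}+N_h$. The function $\chi f(\s_h)$ has compact support in $\Omega$, so we may test \eqref{sub} with it:
\begin{equation}\label{test}
\iint\chi\big(f'(\s_h)\s_{h,y}^2+f(\s_h)B_h\big)\le\iint\big(\chi N_h+\chi_tG_h+\chi_{yy}F(\s_h)+C\chi WS_hf(\s_h)\big).
\end{equation}

Choose $f=z_+^2$. We have $\s_h+P(\t)\le(1+Ch)S_h$, and $V''$ is decreasing. For small $h$, \eqref{B1} therefore gives
\[
f(\s_h)B_h-N_h\ge S_h\int_0^{\s_h}z\big(\s_h-\tfrac54z\big)V''(\zeta+hz)\,dz\ge\frac1{12}S_h\s_h^3V''(\t).
\]
Since $\zeta+hz\ge\t z/\s_h$ and $\beta<3$, we also have $G_h\le CW\s_h^3$. So the second and fourth terms on the right of \eqref{test} are bounded by $C\tau^{-1}\phi^3WS_h\s_h^2$.

Fix a large constant $K$. Where $\phi\s_h\ge K\t/\tau$, this quantity is absorbed by the left side. Elsewhere it is at most $C\tau^{-4}V(\t)$, which is integrable by (L2). The term with $F$ is bounded by Step 3. Fatou's lemma shows that
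\begin{equation}\label{L4}
H:=\s_+\t^{-\frac{1+\beta}4}\in L^4\big([\tau,T]\times[-n,n]\big)\quad\text{for all }\tau>0,\ n\ge1 .
\end{equation}

\emph{Step 5. Lowering the exponent.} For $s>t$ we claim that
\[
q(t)-q(s)=\t(t)-\t(s)-\int_t^sP(\t)\le\t(t)^{\frac{1+\beta}4}\int_t^sH .
\]
This is clear if $\t(s)\ge\t(t)$. Otherwise, integrate $-\t_t=\s+P$ over a subinterval on which $\t$ passes from $\t(t)$ to $\t(s)$ while staying strictly between these values. Averaging in $s$, we get
\[
\s_h\t^{-\frac{1+\beta}4}\le\frac1h\int_t^TH(s)e^{\frac{t-s}h}ds .
\]
By \eqref{L4}, the right side converges in $L^4$. Hence, for each $\delta>0$, the functions $V''(\t){\bf 1}_{\{\s_h>\delta\}}$ are equi-integrable on the support of $\chi$.

Now choose $f=(z_+^{m-1}-\delta^{m-1})_+$. For $\delta\le z\le\s_h\le C/\tau$, the numbers $\zeta+hz$ and $\t$ are comparable. So the right side of \eqref{test} converges by Vitali's theorem, and $N_h\to SV''F(\s)$. On the left we use \eqref{B2} and weak lower semicontinuity. Since $F(\s)\le\s f(\s)/m\le Sf(\s)/m$, we obtain
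\[
\iint\chi\Big(c\big[\partial_y(\s_+^{m/2}-\delta^{m/2})_+\big]^2+\Big(1-\frac1m\Big)V''S^2f(\s)\Big)\le\frac C\tau\iint\phi^3WSf(\s)+C\tau^{1-m}.
\]
Where $\phi S\ge K\t/\tau$, the integral on the right is absorbed. Elsewhere $\tau^{-1}\phi^3WSf(\s)\le C\tau^{-m-1}V(\t)$, and the integral of this bound is at most $C\tau^{-m}$. Letting $\delta\to0$ proves \eqref{weighted}.
\end{proof}

\begin{lemma}\label{BV}
There is $m>1$ such that, for all $y_0$ and $0<s<T$, the total variation of $P'(\t(\cdot,y_0))$ on $[s,T]$ is at most $Cs^{-1/m}$.
\end{lemma}

\begin{proof}
The condition $(2+r')\a<2\g+1$ says that $\frac12(1+\beta-r')>2-k$. Choose $m\in(1,r']$ with $\frac{1+\beta-r'}{m+1}\ge2-k$. Then also $r'/m\ge2-k$.

Let $D_1(t)$ and $D_2(t)$ be the $y$-integrals of the first and second terms in \eqref{weighted}. Suppose that $\vartheta=\t(t,y_0)>0$. By Lemma \ref{hol}, $\t\le2\vartheta$ on an interval of length $c\vartheta^{r'}$ around $y_0$. Either $\s_+\ge\frac12\s_+(t,y_0)$ throughout this interval, or $\s_+$ falls below that value somewhere in it. In either case, for a.e.\ $t$,
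\[
\s_+(t,y_0)\le C\big(D_2\vartheta^{1+\beta-r'}\big)^{\frac1{m+1}}+C\big(D_1\vartheta^{r'}\big)^{\frac1m}.
\]
Consequently, at $y_0$ and wherever $\t>0$,
\[
-\partial_tP'(\t)=P''(\t)(\s+P)\le C\big(1+D_2^{\frac1{m+1}}+D_1^{\frac1m}\big).
\]
By \eqref{weighted} and H\"older's inequality, the right side has integral at most $C\tau^{-1/m}$ over $[\tau,\min(2\tau,T)]$. Since $P'(\t)$ is bounded, this controls the variation of $(P'(\t)-\delta)_+$ on that interval. Let $\delta\to0$ and sum over $\tau=2^ns$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By Lemma \ref{Lag}, it suffices to compare two Lagrangian solutions $(X_i,u_i,\t_i)$, $i=1,2$, with the same data. Put
\[
Q=\int_0^t(I_1-I_2)\,ds,\qquad\Delta=\int_0^t\big(P(\t_1)-P(\t_2)\big)ds,\qquad\omega(t)=\sup_{[0,t]\times\R}|\Delta| .
\]
These functions are bounded and continuous, and
\[
Q_t=\t_1-\t_2+\Delta,\qquad Q_y=X_2-X_1,\qquad Q_{yy}=\nu_2-\nu_1 .
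\]

We first show that
\begin{equation}\label{Qb}
|Q(t,y)|\le\int_0^t\omega(s)\,ds .
\end{equation}
Suppose that $Q-\int_0^t\omega-\delta\sqrt{1+y^2}-K\delta t$ has a positive maximum. At that point $t>0$ and $\t_1-\t_2\ge K\delta$. In particular $\t_1>0$, so nearby (L2) gives
\[
Q_{yy}\ge V(\t_2)-V(\t_1)\ge cK\delta .
\]
For $K>1/c$ this contradicts maximality in $y$. Letting $\delta\to0$ and exchanging the two solutions proves \eqref{Qb}.

Next fix $y$ and put $b(t)=P'(\t_1(t,y))$. In case (i), $b$ is constant. In the other cases it satisfies Lemma \ref{BV}. By the convexity of $P$ and integration by parts,
\[
\Delta(t,y)\le\int_0^tb\,(Q_t-\Delta)\,ds\le C\int_0^t\omega\,ds+\int_{(0,t]}|Q|\,|db| .
\]
By \eqref{Qb} and Fubini's theorem, the last integral is at most $\int_0^t\omega(s)\operatorname{Var}_{[s,t]}b\,ds$. The same argument bounds $-\Delta$. Hence, for some $m>1$,
\[
\omega(t)\le C\int_0^ts^{-1/m}\omega(s)\,ds .
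\]
Gronwall's inequality gives $\omega=0$. Then $Q=0$, so $X_1=X_2$, $\t_1=\t_2$ and $u_1=u_2$. \qed

\end{document}
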